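# A short proof of algebraicity for planar hypermaps with an alternating boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baillard, Carrance and Eynard proved that the generating function of planar hypermaps with bounded face degrees and an alternating boundary is algebraic. They also gave an elimination strategy for finding an annihilating polynomial. We prove their theorem from one Tutte recursion and one polynomial division, and we obtain an annihilating polynomial as a single determinant. As by-products, we solve the case of Ising quadrangulations by hand and disprove their conjecture that the curve always has genus 0.

## 1. Introduction

### Setting

Fix $d,\tilde d\ge2$. A *hypermap with a boundary* is a planar map with a rooted outer face, in which every edge has one white side and one black side, and all sides of any inner face have the same colour. White inner faces have degree at most $d$, and black ones at most $\tilde d$. Reading the sides of the outer face from the root, with $A$ for white and $B$ for black, gives the *boundary word*.

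Give weight $t$ to each vertex, $u=1/c$ to each edge, and $t_i$ (resp. $\tilde t_i$) to each white (resp. black) inner face of degree $i$. Here $c$ is an indeterminate. The other weights lie in a field $k$ of characteristic 0, with $t\,t_d\neq0$. The setting of [BCE] is $t_1=\tilde t_1=0$ and $k=\mathbb Q(t,t_2,\dots,t_d,\tilde t_2,\dots,\tilde t_{\tilde d})$.

Let $\langle P\rangle\in k[[u]]$ be the total weight of the hypermaps with boundary word $P$. It is invariant under cyclic rotation of $P$, and equals $t$ for the empty word. The series of interest are

$$f_{ij}=\sum_{r\ge0}\frac{\langle A^i(BA)^rB^j\rangle}{\omega^{r+1}},\qquad \hat f=f_{00}-c .$$

Monochromatic boundaries are encoded by

$$U(x)=\sum_{i=1}^d t_ix^{i-1},\qquad W(x)=\sum_{i\ge0}\frac{\langle A^i\rangle}{x^{i+1}},\qquad Y(x)=u\,\big(U(x)+W(x)\big).$$

Exchanging the colours defines $\tilde U(y)$, $\tilde W(y)$ and $X(y)=u(\tilde U+\tilde W)$.

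### Previous results

The monochromatic case is classical. Define Laurent polynomials $\mathbf x=z+\sum_{i=0}^{\tilde d-1}a_iz^{-i}$ and $\mathbf y=\sum_{i=-1}^{d-1}b_iz^i$ by

$$\mathbf x=z+u\,[\tilde U(\mathbf y)]_{\le0},\qquad \mathbf y=ut/z+u\,[U(\mathbf x)]_{\ge-1},\tag{1}$$

where the brackets keep the indicated powers of $z$. Iterating (1) determines $a_i,b_i\in u\,k[[u]]$ uniquely. Let $K$ be the field they generate over $k(c)$. The *spectral curve* is

$$E(x,y)=\operatorname{Res}_z\big(z^{\tilde d-1}(\mathbf x(z)-x),\ z(\mathbf y(z)-y)\big)\in K[x,y].$$

**Proposition 1** (Eynard [E, Ch. 8]; see [AB] for a bijective proof). *The extension $K/k(c)$ is finite, $Y\in K((1/x))$, and $Y(\mathbf x(z))=\mathbf y(z)$. Moreover $E\ne0$ and $E(x,Y(x))=0$.*

Bouttier and Carrance [BC] introduced the alternating boundary and solved the case of constellations. The main theorem of Baillard, Carrance and Eynard [BCE, Theorems 1.1 and 4.4] says that $\hat f$ and all the $f_{ij}$ are algebraic for all $d,\tilde d$. It also provides a strategy for computing an annihilating polynomial without the kernel method. I know of two proofs of algebraicity, and both take Proposition 1 as input.

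1. The proof in [BCE, §4] uses two catalytic variables and several auxiliary series to build a polynomial $Q(x,y)$. It identifies $Q$ with $E$ by irreducibility, extracts a system of $(d-1)(\tilde d-1)$ equations, and shows that the Jacobian is non-zero by finding its dominant term. The annihilating polynomial is left to elimination.
2. The proof suggested in [BC] and detailed in [BCE, Appendix A] changes the catalytic variable and invokes the general theorem of Bousquet-Mélou and Jehanne [BJ].

Later work treats related problems: boundaries with a fixed number of colour changes [BEL], and two alternating boundaries [C].

### What is new

Put $\chi(x,s)=x^{\deg_yE}\,E(x,s/x)$, a non-zero element of $K[x,s]$. Let $C(s)$ be the companion matrix of $\chi$, viewed as a polynomial in $x$ over $K(s)$ and made monic. Write $\Lambda^dC$ for its $d$-th exterior power, the matrix of its $d\times d$ minors.

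**Theorem 2.** *The series $\hat f$ and all the $f_{ij}$ are algebraic over $k(c,\omega)$. Explicitly, let $\Delta(p,s)\in K[p,s]$ be the numerator of*

$$\det\big(p\,I+(-1)^d\,c\,t_d\,\Lambda^dC(s)\big).$$

*Then $\Delta(\omega F^2,-\omega F/c)$ is a non-zero polynomial in $\omega$ and $F$, and it vanishes at $F=\hat f$.*

Taking the norm from $K$ to $k(c)$ gives an equation whose coefficients are rational in the weights.

This contains the algebraicity statements of [BCE], whose base fields contain $k(c,\omega)$. It replaces their system and its elimination by a general formula, which was asked for in [BCE, §6]. I do not claim that this polynomial is always minimal.

Section 2 is the whole proof, from the same input as the earlier ones. It solves no kernel equation, eliminates no auxiliary series, and needs no irreducibility statement. Section 3 gives a short proof of Proposition 1, so that no enumerative result is assumed. Section 4 contains the by-products and is not needed for Theorem 2.

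**Sources of ideas.** Identity (5) below is a rearrangement of the Tutte equation of [BC]. I read it as a formal Wiener–Hopf factorization, as Gessel [G] does for lattice paths. The logarithm in Section 3 is the usual route to Spitzer's identity [S, G]. An equation for a product of $d$ roots also appears in the enumeration of excursions [B]. A related factorization of $Q$ is observed in [BCE, §4.3], but is not used there to prove algebraicity.

## 2. Proof of Theorem 2

Let $\mathbb F=k((u))$. We work in the ring $\mathcal R=\mathbb F[[1/x,1/\omega]][x,\omega]$ of series in which the powers of $x$ and of $\omega$ are bounded above. It is a subring of both fields $\mathbb F((1/x))((1/\omega))$ and $\mathbb F((1/\omega))((1/x))$. Write $[S]_-$ for the part of $S$ with negative powers of $x$, and $[S]_+=S-[S]_-$.

### Step 1. Tutte's recursion

Take a hypermap with boundary word $PB$ and delete the edge carrying the last letter. Either the white side of this edge lies in an inner face of some degree $\ell$, or it is a letter $A$ of $P$ and the edge is a bridge. Both operations are reversible, so

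$$c\,\langle PB\rangle=\sum_\ell t_\ell\,\langle PA^{\ell-1}\rangle+\sum_{P=P'AP''}\langle P'\rangle\langle P''\rangle .\tag{2}$$

Take $P=A^i(BA)^rB^j$, multiply by $\omega^{-r-1}$ and sum over $r$. The letter $A$ in the last sum lies either in $A^i$ or in $(BA)^r$. Hence

$$c\,f_{i,j+1}=\sum_\ell t_\ell\, f_{i+\ell-1,j}+\sum_{m+n=i-1}\langle A^m\rangle f_{nj}+f_{i1}f_{0j}.$$

In terms of $L_j=\sum_{i\ge0}f_{ij}\,x^{-i-1}$, this reads

$$L_{j+1}=[YL_j]_-+uf_{0j}L_1 .\tag{3}$$

Moving the last letter of $A^i(BA)^r$ to the front, for $r\geq 1$, gives $\omega f_{i0}=\langle A^i\rangle+f_{i+1,1}$. That is,

$$\omega L_0=W+[xL_1]_- .\tag{4}$$

### Step 2. A factorization

Put

$$\phi=1-uf_{00}=-\hat f/c,\qquad \lambda=\omega\phi,\qquad N=\phi+uxL_0 .$$

Then $N\in1+x^{-1}\mathbb F[[1/x,1/\omega]]$, so $N$ is a unit of $\mathcal R$.

For $j=0$, equation (3) says $[YL_0]_-=\phi L_1$. Together with $[Y]_-=uW$ and (4), this gives

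$$[YN]_-=u\phi\,\big(W+[xL_1]_-\big)=u\lambda L_0=\lambda(N-\phi)/x .$$

Therefore

$$\boxed{(xY-\lambda)\,N=\Pi,\qquad\text{where }\ \Pi=x[YN]_+-\omega\phi^2 .}\tag{5}$$

Here $\Pi$ is a polynomial in $x$ of degree $d$, with leading coefficient $ut_d$ and constant term $-\omega\phi^2$.

### Step 3. The polynomial $\Pi$ divides $\chi(x,\lambda)$

By Proposition 1, $\chi(x,xY)=0$. So $xY-\lambda$ divides $\chi(x,\lambda)=\chi(x,\lambda)-\chi(x,xY)$ in $\mathcal R$. Since $N$ is a unit, (5) gives

$$\chi(x,\lambda)=\Pi\,H\quad\text{for some }H\in\mathcal R .$$

Now $-\Pi/\omega\in1+\omega^{-1}\mathbb F[x][[1/\omega]]$, so $\Pi$ is invertible in $\mathbb F[x]((1/\omega))$. Dividing in $\mathbb F((1/x))((1/\omega))$, we see that $H=\chi(x,\lambda)/\Pi$ contains no negative power of $x$. Its powers of $x$ are also bounded above, because $H\in\mathcal R$. Thus $H$ is a polynomial in $x$, and $\Pi$ divides $\chi(x,\lambda)$ in $\mathbb F((1/\omega))[x]$.

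### Step 4. The equation for $\hat f$

The series $\lambda=\omega+O(1)$ is transcendental over $\mathbb F$. So $\chi(x,\lambda)$ is non-zero, $C(\lambda)$ is defined, and its eigenvalues are the roots of $\chi(x,\lambda)$.

By Step 3, the roots of $\Pi$ are $d$ of these eigenvalues, counted with multiplicity. Their product is therefore an eigenvalue of $\Lambda^dC(\lambda)$. This product equals

$$(-1)^d\,\frac{\Pi(0)}{ut_d}=(-1)^{d-1}\,\frac{\omega\hat f^2}{c\,t_d}.$$

Hence $\Delta(\omega\hat f^2,\lambda)=0$, where $\lambda=-\omega\hat f/c$.

The determinant in Theorem 2 is monic in $p$, so $\Delta\ne0$. The substitution $(p,s)=(\omega F^2,-\omega F/c)$ sends distinct monomials to non-zero multiples of distinct monomials. The resulting polynomial is therefore non-zero, and $\hat f$ is algebraic over $K(\omega)$.

### Step 5. The other series

Let $\mathcal A$ be the field of elements of $\mathbb F((1/\omega))$ that are algebraic over $K(\omega)$, or equivalently over $k(c,\omega)$. It contains $\phi$, $\lambda$ and the coefficients of $Y$. By Step 3 it also contains the coefficients of $\Pi$.

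Dividing (5) in $\mathbb F((1/\omega))((1/x))$ gives $N=\Pi/(xY-\lambda)\in\mathcal A((1/x))$. The same then holds for $L_0=(N-\phi)/(ux)$, for $L_1=[YL_0]_-/\phi$, and by (3) for every $L_j$. So every $f_{ij}$ lies in $\mathcal A$. ∎

## 3. A short proof of Proposition 1

We show that $X$ and $Y$ are characterized by the relations

$$[y^{-n}]X=\tfrac1n[x^{-1}]Y^n,\qquad [x^{-n}]Y=\tfrac1n[y^{-1}]X^n\qquad(n\ge1).\tag{6}$$

For the curve $(\mathbf x,\mathbf y)$, these relations are just integration by parts.

**The series $X,Y$ satisfy (6).** Let $G_j=\sum_i\langle A^iB^j\rangle x^{-i-1}$. Then $uG_0=[Y]_-$, and the coefficient of $\omega^{-1}$ in (3) is $G_{j+1}=[YG_j]_-$. So $G=1+u\sum_jG_jv^{j+1}$ satisfies $G=1+v[YG]_-$, that is,

$$(1-vY)\,G=1-v[YG]_+ .$$

Take logarithms in $\mathbb F((1/x))[[v]]$ and extract the coefficient of $x^{-1}$. The right side contributes nothing. Since $G=1+O(1/x)$, we get

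$$\sum_{n\ge1}\frac{v^n}{n}[x^{-1}]Y^n=[x^{-1}]\log G=[x^{-1}]G=\sum_{n\ge1}u\langle B^{n-1}\rangle v^n .$$

This is the first half of (6). The second follows by exchanging the colours.

**Uniqueness.** There is at most one solution of (6) of the form

$$Y=u\big(U(x)+t/x+O(x^{-2})\big),\qquad X=u\big(\tilde U(y)+O(y^{-1})\big),\tag{7}$$

where the $O$-terms have coefficients in $k[[u]]$. Indeed, the case $n=1$ forces $[y^{-1}]X=ut$. Suppose two solutions agree modulo $u^m$. All four series are divisible by $u$, so their $n$-th powers agree modulo $u^{m+1}$ for $n\ge2$. By (6), the two solutions then agree modulo $u^{m+1}$.

**The curve gives a solution.** Since $\mathbf x=z+O(1)$ at $z=\infty$, there is a unique $Y^*\in k[[u]]((1/x))$ with $Y^*(\mathbf x)=\mathbf y$. By (1), $\mathbf y-uU(\mathbf x)=u(t/z+O(z^{-2}))$, so $Y^*$ has the form (7).

Next, $b_{-1}=ut+O(u^2)$ is non-zero. In the variable $\zeta=b_{-1}/z$ we have $\mathbf y=\zeta+O(1)$ and, by (1), $\mathbf x-u\tilde U(\mathbf y)=u\,O(\zeta^{-1})$, with all coefficients in $k[[u]]$. So there is a series $X^*$ of the form (7) with $X^*(\mathbf y)=\mathbf x$.

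We now change variables in the residues, at $z=\infty$ for $x$ and at $z=0$ for $y$. This gives $[x^{-1}]S=[z^{-1}]S(\mathbf x)\mathbf x'$ and $[y^{-1}]S=-[z^{-1}]S(\mathbf y)\mathbf y'$. The derivative of a Laurent polynomial has no residue, so

$$[y^{-n}]X^*=-[z^{-1}]\,\mathbf x\,\mathbf y^{n-1}\mathbf y'=\tfrac1n[z^{-1}]\,\mathbf y^n\mathbf x'=\tfrac1n[x^{-1}](Y^*)^n,$$

$$[x^{-n}]Y^*=[z^{-1}]\,\mathbf y\,\mathbf x^{n-1}\mathbf x'=-\tfrac1n[z^{-1}]\,\mathbf x^n\mathbf y'=\tfrac1n[y^{-1}](X^*)^n .$$

By uniqueness, $Y=Y^*$. Thus $Y(\mathbf x)=\mathbf y$ and $Y\in K((1/x))$.

**The remaining assertions.** Since $E(\mathbf x,\mathbf y)=0$, we have $E(x,Y)=0$. If $E$ were zero, the two polynomials defining it would have a common root $z$, which is non-zero because $b_{-1}\ne0$. The independent variables $x,y$ would then both lie in $K(z)$, which is impossible.

Finally, (1) is a polynomial system $\mathbf a=u\,\Phi(\mathbf a)$ for the vector $\mathbf a$ of all the $a_i$ and $b_i$. Any $k(c)$-derivation $\partial$ of $K$ satisfies $(I-u\Phi'(\mathbf a))\,\partial\mathbf a=0$. This matrix is the identity modulo $u$, so $\partial=0$. A finitely generated extension in characteristic 0 with no non-zero derivation is finite [L, Ch. VIII, §5]. ∎

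## 4. Two by-products

For examples it is convenient to name the roots of $\Pi$. This is the only place where we solve the kernel equation.

Assume $\tilde t_{\tilde d}\neq0$, and write $\xi=\mathbf x\mathbf y=\sum_{i=-\tilde d}^d\xi_iz^i$. The extreme coefficients are non-zero by (1). In Puiseux series in $1/\omega$, the equation $\xi(z)=\lambda$ has $d$ roots $z_1,\dots,z_d$ of order $\omega^{1/d}$ and $\tilde d$ roots of order $\omega^{-1/\tilde d}$. All have distinct leading terms.

For $i\le d$ we may substitute $x=\mathbf x(z_i)$ in (5), since $1/\mathbf x(z_i)$ has positive valuation. This gives $d$ distinct roots of $\Pi$, so

$$\lambda^2/\omega=(-1)^{d-1}ut_d\,\mathbf x(z_1)\cdots\mathbf x(z_d).\tag{8}$$

### 4.1 Ising quadrangulations

Let the non-zero face weights be $t_2,t_4,\tilde t_2,\tilde t_4$. Then $\mathbf x$ and $\mathbf y$ are odd. Replace $z$ by $\gamma z$, where $\gamma^2=b_{-1}$, and put $Z=z^2$. We get $\mathbf x=z\,g(Z)$ and $\mathbf y=\tilde g(Z)/z$, with

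$$g=\gamma+\alpha_1Z^{-1}+\alpha_3Z^{-2},\qquad \tilde g=\gamma+\beta_1Z+\beta_3Z^2 .$$

By (1), $t_4=c\beta_3/\gamma^3$ and $t_2=c(\beta_1\gamma-3\alpha_1\beta_3)/\gamma^2$, and symmetrically for $\tilde t_4,\tilde t_2$. Also $t=c[z^{-1}]\mathbf y\mathbf x'=c(\gamma^2-\alpha_1\beta_1-3\alpha_3\beta_3)$. These are the parameters of [BCE]. Write $g\tilde g=\sum_{i=-2}^2e_iZ^i$.

**Corollary 3.** *The pair $(\omega,\hat f)$ has the rational parametrization*

$$\omega=\frac{\gamma^3h}{\beta_3}\left(\frac{\gamma+\beta_3h}{\alpha_3+\gamma h}\right)^2,\qquad -\frac{\omega\hat f}{c}=e_0+e_2h+\frac{e_{-2}}h+\sigma(e_1+e_2\sigma),$$

*where $\sigma=h(e_{-1}+e_1h)/(e_{-2}-e_2h^2)$.*

*Proof.* The roots $z_1,\dots,z_4$ are $\pm\sqrt{Z_1},\pm\sqrt{Z_2}$. Put $\sigma=Z_1+Z_2$ and $h=-Z_1Z_2$. Then $h$ has order $\omega$, and

$$Z^2(g\tilde g-\lambda)=(Z^2-\sigma Z-h)\big(e_2Z^2+(e_1+e_2\sigma)Z-e_{-2}/h\big).$$

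The coefficients of $Z$ and $Z^2$ give the formulas for $\sigma$ and $\lambda$.

By (8), $\omega=\rho^2/(ut_4h)$ with $\rho=\lambda/(g(Z_1)g(Z_2))$. Since $\rho=\tilde g(Z_1)/g(Z_2)=\tilde g(Z_2)/g(Z_1)$, we have

$$\rho=\frac{\tilde g(Z_1)-\tilde g(Z_2)}{g(Z_2)-g(Z_1)}=\frac{h^2(\beta_1+\beta_3\sigma)}{\alpha_3\sigma-\alpha_1h}=\frac{h(\gamma+\beta_3h)}{\alpha_3+\gamma h}.$$

In the last step the non-zero common factor $(\alpha_3\beta_1+\alpha_1\beta_3h)/(e_{-2}-e_2h^2)$ cancels. ∎

In the symmetric case $\alpha_i=\beta_i$, put $\eta=\gamma\alpha_3(h-1)^2/h$. Then $\lambda=(\eta+\alpha_1^2)(\eta+(\gamma+\alpha_3)^2)/\eta$, and so

$$\hat f=-c\,\frac{\big(\gamma\alpha_3(h-1)^2+\alpha_1^2h\big)(\gamma h+\alpha_3)^3}{\gamma^4h^2(h-1)^2(\alpha_3h+\gamma)} .$$

This is exactly [BCE, Theorem 1.2], obtained there with computer algebra. The non-symmetric parametrization was left open there.

### 4.2 The genus is not always zero

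It is conjectured in [BCE, §6] that the curve $(\omega,\hat f)$ always has genus 0.

**Corollary 4.** *Let $d=2$, $\tilde d=3$ and $t_1=\tilde t_1=0$, and let $t,t_2,\tilde t_2,\tilde t_3$ be indeterminates. Then the function field $\overline K(\omega,\hat f)$ has genus 2.*

*Proof.* By (8), the field is $\overline K(\lambda,\mathbf x(z_1)\mathbf x(z_2))$. The function $\mathbf x$ has order $\omega^{1/2}$ at $z_1,z_2$, and order $\omega^{2/3}$ at the other three roots of $\xi=\lambda$. So an element of the Galois group of this equation over $\overline K(\lambda)$ fixes $\mathbf x(z_1)\mathbf x(z_2)$ exactly when it preserves $\{z_1,z_2\}$.

Since $2\lambda=\xi(z_1)+\xi(z_2)$, the field is therefore $\overline K(\tau,q)$, where $\tau=1/z_1+1/z_2$ and $q=1/(z_1z_2)$. Dividing $\xi(z_1)-\xi(z_2)=0$ by $1/z_1-1/z_2$ gives

$$\xi_{-3}(\tau^2-q)+\xi_{-2}\tau+\xi_{-1}-\xi_1/q-\xi_2\tau/q^2=0 .$$

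Solving for $\tau$, the field is $\overline K(q,\sqrt{D(q)})$, where

$$D(q)=(\xi_{-2}q^2-\xi_2)^2+4\xi_{-3}q^3(\xi_{-3}q^2-\xi_{-1}q+\xi_1).$$

It remains to show that this quintic is squarefree. System (1) reads

$$b_1=ut_2,\qquad b_0=b_1a_0,\qquad b_{-1}=ut+b_1a_1,\qquad a_2=u\tilde t_3b_{-1}^2,$$

$$a_1=u\tilde t_2b_{-1}+2u\tilde t_3b_{-1}b_0,\qquad a_0=u\tilde t_2b_0+u\tilde t_3(b_0^2+2b_{-1}b_1).$$

It forces $b_0\ne0$, and gives

$$a_0=b_0/b_1,\qquad a_1=b_{-1}/b_1+a_2(b_0/b_{-1}-2b_1/b_0).$$

It also expresses $ut,ut_2,u\tilde t_2,u\tilde t_3$ rationally in $b_{-1},b_0,b_1,a_2$. These last four series are therefore algebraically independent over $\mathbb Q$, and we may test the discriminant of $D$ by setting them all to 1. Then $\mathbf x=z+1+z^{-2}$ and $\mathbf y=z+1+z^{-1}$, so

$$D=4q^5-7q^4+8q^3-2q^2+1,\qquad D'=4q\,(5q^3-7q^2+6q-1).$$

The cubic has no rational root, so it is irreducible over $\mathbb Q$. By Gauss's lemma it does not divide $D$, because $5\nmid4$. Also $D(0)\neq0$. Hence $D$ is squarefree and the genus is 2. ∎
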